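# A relation between nuclear shadowing and the EMC effect and its implications for the $A$ dependence of structure function distortions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nuclear shadowing and the EMC effect are often assumed to share one $A$ dependence. We show that Gribov–Glauber theory and the local density law for the EMC effect lead instead to a nonlinear relation. The thickness $\tau$ that governs shadowing and the density $\nu$ that governs the EMC effect obey $\tau=J\,(A-1)^{1/3}\nu^{2/3}$. For independent nucleons with any density profile $J\le\kappa$, where the best constant satisfies $1.023<\kappa<1.028$. A second sharp inequality gives $J>0.96$ for calcium and $J>0.99$ for lead.

We extend the bounds to arbitrary correlations and, for independent nucleons, to all orders of multiple scattering. They exclude a common $A$ dependence. With one adjusted cross section, the measured EMC slopes reproduce the shadowing observed at $x\approx0.004$ from helium to lead.

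## 1. Introduction

The nuclear medium distorts the structure function $F_2$ in three regions of Bjorken $x$: shadowing, antishadowing and the EMC effect region. We denote by $R^A$ and $r^A$ the ratios of $F_2^A$ per nucleon to that of a free nucleon and of the deuteron, respectively.

Smirnov [1] assigned one magnitude to each region. He found that all three follow one function $\delta(A)$ and saturate for $A>20$, and proposed to predict shadowing from the EMC effect on this basis. Chen and Detmold [2] obtained the factorization

$$R^A(x)-1=g(x)\,G(A) \tag{1}$$

from effective field theory. Here $G(A)$ is the density of nucleon pairs at short distance, which also explains the linear relation between the EMC slope and the short-range correlation ratio $a_2$ [3]. Denniston et al. [4] used a form of this type in a global fit down to $x\sim10^{-3}$, and left open why pair abundances should control shadowing. Tests of this scaling continue [5].

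Multiple scattering theory [6,7], however, expresses shadowing through the nuclear thickness, which grows as $A^{1/3}$. Kopeliovich and Povh [8] found that the data scale with a variable built on it, and the NMC [9] examined the separate roles of radius and density. Such calculations take a density profile as input. For a fixed profile, dimensional analysis relates thickness to density, but the profile changes from nucleus to nucleus and may be deformed or clustered.

In this paper we eliminate the profile. We obtain sharp inequalities between the two magnitudes and show that ordinary nuclei nearly saturate them. To our knowledge such bounds have not been given before. They replace eqn. (1) in the shadowing region.

## 2. Defining the distortion magnitudes through the density of nucleon pairs

The nucleus is unpolarized, so every average $\langle\cdots\rangle$ includes an average over orientations. We ignore the difference between protons and neutrons.

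Each nucleon is smeared with a Gaussian of Fourier transform $e^{-Bk^2/2}$, where $B\approx6\ {\rm GeV}^{-2}$ is the slope of diffractive scattering. Its rms radius is $0.84$ fm, so smeared densities may be identified with charge densities. Let $d^2$ be the mean square radius of the smeared nucleus.

Let $n(r)$ be the smeared density of the other nucleons at distance $r$ from a given one, so that $\int n\,d^3r=A-1$. We define

$$\nu=\max_r n(r),\qquad \tau(q)=\int_{-\infty}^{\infty}n(|z|)\cos qz\,dz,\qquad \tau=\tau(0)=\int\frac{n(r)}{2\pi r^2}\,d^3r . \tag{2}$$

Two dynamical statements are taken from the literature and are not derived here.

**(i)** Double scattering is given by Gribov's formula [6,7], with the real part of the amplitude neglected:

$$F_2^N-F_2^A=4\pi\int dx_P\,F_2^{D(4)}(x,Q^2,x_P,t=0)\,\tau(mx_P). \tag{3}$$

Here $F_2^{D(4)}$ is the diffractive structure function and $m$ is the nucleon mass. At long coherence length the $A$ dependence is that of $\tau$.

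**(ii)** For $0.3\le x\le0.7$, $1-R^A$ is proportional to the local pair density $\nu$ [2,3,10]. For correlated nucleons this presumes that $n$ peaks in the short-distance region, where its shape is universal.

We speak of *independent nucleons* when they are drawn independently from an intrinsic density $\rho$ with $\int\rho=1$. This is the usual Glauber assumption. The density may be deformed or lumpy, and may fluctuate from event to event. Put

$$M(\rho)=\int\rho,\qquad N(\rho)=\int\rho^2,\qquad I(\rho)=\int\rho\,K\rho ,$$

where $K$ is convolution with $1/(2\pi r^2)$. By the Cauchy–Schwarz inequality $n$ then peaks at $r=0$, and

$$\nu=(A-1)\langle N\rangle,\qquad \tau=(A-1)\langle I\rangle=(A-1)\Big\langle\int T^2d^2b\Big\rangle , \tag{4}$$

with $T(\mathbf b)=\int\rho\,dz$.

## 3. Relation between the shadowing and EMC magnitudes

Write

$$\tau=J\,\tau_0,\qquad \tau_0=(A-1)^{1/3}\nu^{2/3}. \tag{5}$$

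Our main result consists of two statements.

**(a)** *For independent nucleons,*

$$\tau_-\equiv\frac{2(A-1)}{3\pi d^2}\ \le\ \tau\ \le\ \kappa\,\tau_0\equiv\tau_+,\qquad 1.023<\kappa<1.028 . \tag{6}$$

*Neither $2/(3\pi)$ nor $\kappa$ can be improved.*

**(b)** *For an arbitrary $A$-nucleon state,*

$$\frac{2A}{3\pi d^2}-\frac1{4\pi B}\ \le\ \tau\ \le\ \min\Big\{(6/\pi)^{1/3},\ \kappa+CA^{-1/4}\Big\}\,\tau_0 , \tag{7}$$

*where $(6/\pi)^{1/3}<1.241$ and $C$ is an absolute constant.*

We define $\kappa$ as the best constant in

$$I(\rho)\le\kappa\,[M(\rho)N(\rho)]^{2/3},\qquad\rho\ge0, \tag{8}$$

and evaluate it in section 4.

*Upper bounds.* Averaging (8) and using $\langle N^{2/3}\rangle\le\langle N\rangle^{2/3}$ gives the upper bound in (6).

For a general state, $0\le n\le\nu$ and $\int n=A-1$. The last integral in (2) is therefore largest when $n=\nu$ in a ball about the origin. This gives the constant $(6/\pi)^{1/3}$.

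For the other constant we use Onsager's smearing device [11]. Let $G_\ell$ be the Gaussian with Fourier transform $e^{-\ell^2k^2}$. The kernel $K-K*G_\ell$ is $O(r^{-2})$ at the origin and $O(r^{-4})$ at infinity. By scaling its $L^1$ norm is $C_1\ell$, so

$$\tau\le\int n\,(K*G_\ell)+C_1\nu\ell .$$

For a fixed configuration, let $\varrho$ be the sum of $A$ Gaussians with Fourier transform $e^{-(B+\ell^2)k^2/2}$ centred on the nucleons. Separating the terms of distinct and identical nucleons, we have

$$\langle I(\varrho)\rangle\ge A\int n\,(K*G_\ell),\qquad \langle N(\varrho)\rangle\le A\,[\nu+(4\pi\ell^2)^{-3/2}].$$

Applying (8) to $\varrho$, with $M=A$, and averaging gives

$$\tau\le\kappa A^{1/3}[\nu+(4\pi\ell^2)^{-3/2}]^{2/3}+C_1\nu\ell .$$

The choice $\ell=A^{1/12}\nu^{-1/3}$ completes the upper bound in (7).

*Lower bounds.* We use the classical extremal property of a parabolic profile [12]. Let $p(b)=(1-b^2/2d^2)/(\pi d^2)$ and $p_+=\max(p,0)$. Every $T\ge0$ satisfies $T^2\ge2Tp-p_+^2$. Since $\int T\,d^2b=1$ and $\langle\int b^2T\,d^2b\rangle=2d^2/3$,

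$$\Big\langle\int T^2d^2b\Big\rangle\ge\frac4{3\pi d^2}-\frac2{3\pi d^2}=\frac2{3\pi d^2}. \tag{9}$$

With (4) this is the lower bound in (6). For a general state, take for $T$ the normalized thickness of one smeared configuration. The left side of (9) is then $[\tau+1/(4\pi B)]/A$, which gives the lower bound in (7).

Equality holds in (9) for $\rho\propto(1-r^2/2d^2)_+^{1/2}$, and in (8) for the maximizer found below. Smeared densities approach both profiles when the nucleus is large compared with the nucleon. Hence both constants in (6) are sharp.

*Standard densities.* A Fermi density with radius $c$ and diffuseness $a$ has, up to terms of order $e^{-c/a}$,

$$N=\frac{V-a\,\partial_cV}{V^2},\qquad V=\frac{4\pi}{3}c\,(c^2+\pi^2a^2),\qquad d^2=\frac{3c^2+7\pi^2a^2}{5}.$$

The Fermi entries below follow from (6), and the others from direct integration.

| Density | $J$ |
|---|---|
| Gaussian (He) | $1$ |
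| $(1+4r^2/3a^2)e^{-r^2/a^2}$ (C) | $(53/81)(27/14)^{2/3}=1.014$ |
| Fermi, $c=3.51$ fm, $a=0.563$ fm (Ca) | $0.960$ to $1.028$ |
| Fermi, $c=6.62$ fm, $a=0.546$ fm (Pb) | $0.993$ to $1.028$ |

For these densities $\tau=\tau_0$ holds within 4%. Strong clustering lowers $J$: two equal, well separated Gaussian lumps have $J=2^{-1/3}$. For lead we shall need

$$\nu=0.1218\ {\rm fm}^{-3},\qquad \tau_-=1.444\ {\rm fm}^{-2},\qquad \tau_+<1.495\ {\rm fm}^{-2}. \tag{10}$$

## 4. Determination of the constant $\kappa$

Existence and uniqueness of maximizers for inequalities of the type (8) have been studied in refs. [13]. We need the value of the constant, and give a complete derivation.

*Lower estimate.* For $\rho=(1-r^2)(3-2r^2)$ in the unit ball,

$$M=\frac{8\pi}7,\qquad N=\frac{1184\pi}{693},\qquad I=\frac{316\pi}{135}.$$

Thus $\kappa^3\ge I^3/(MN)^2>1.0707$, and $\kappa>1.023$.

*The maximizer.* By the Riesz rearrangement inequality [14] and scaling, a maximizing sequence can be taken radial and nonincreasing, with $M=N=1$. It is bounded by a multiple of $\min(r^{-3/2},r^{-3})$. This function lies in $L^{3/2}$, so it has finite $I$ by the Hardy–Littlewood–Sobolev (HLS) inequality [14].

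Helly's theorem provides a pointwise convergent subsequence. Along it $I$ converges by dominated convergence, while $M$ and $N$ cannot increase in the limit. The limit $\rho$ is therefore a maximizer. Varying it under the constraint $\rho\ge0$ gives

$$\Lambda\rho=(K\rho-\mu)_+,\qquad \Lambda=\frac{2I}{3N},\qquad\mu=\frac{I}{3M}. \tag{11}$$

The function $K\rho$ is radial and nonincreasing, and lies in $L^3$ by HLS. So $\rho$ is supported in a ball, which we scale to unit radius. From (11),

$$\kappa=\tfrac32\,\Lambda\,(N/M^2)^{1/3}. \tag{12}$$

*Reduction to a matrix.* The Fourier symbol of $K$ is $\pi/k$, so $\nabla K\rho\in L^2$. Hence $\rho\in H_0^1$ of the ball, and $K\partial_i\rho=\Lambda\partial_i\rho$ inside it.

On functions odd in $r_i$, $K$ acts in the half ball $r_i>0$ with a strictly positive kernel, the direct term minus its mirror image. The eigenfunction $-\partial_i\rho$ is nonnegative there, and hence positive. By the Schur test, $\Lambda$ is the norm of this operator. Consequently $\rho$ maximizes

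$$\int\nabla f\cdot K\nabla f\Big/\int|\nabla f|^2$$

over radial $f\in H_0^1$, and the maximum is $\Lambda$.

For such $f$, the function $(zf(|z|))'$ is even and has zero mean on $[-1,1]$. Expanding it in Legendre polynomials, we obtain

$$(zf)'=\sum_{n=2,4,\dots}e_n\sqrt{n+\tfrac12}\,P_n(z),\qquad \hat f(k)=\frac{4\pi}{k^2}\sum_n(-1)^{n/2}e_n\sqrt{n+\tfrac12}\,j_n(k).$$

The Weber–Schafheitlin integral [15] gives, for even $l,n\ge2$,

$$\int_0^\infty j_lj_n\frac{dk}k=\frac{2(-1)^{(l-n)/2}}{(l+n)(l+n+2)[1-(l-n)^2]} .$$

The quotient thus equals $e\cdot He/|e|^2$, with

$$H_{ln}=\frac{4\sqrt{(2l+1)(2n+1)}}{(l+n)(l+n+2)[1-(l-n)^2]} . \tag{13}$$

So $\Lambda$ is the top eigenvalue of $H$, and the coefficients $e$ of $\rho$ form a corresponding eigenvector.

Set $\gamma_n=\sqrt{5/(2n+1)}\,e_n/e_2$. Integrating the Legendre series gives $z\rho\propto P_1-\sum_n(\gamma_n-\gamma_{n+2})P_{n+1}$, whence

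$$\frac N{M^2}=\frac{9W}{8\pi},\qquad W=\frac23+\sum_{n=2,4,\dots}\frac{2(\gamma_n-\gamma_{n+2})^2}{2n+3}. \tag{14}$$

*Estimates of the blocks.* Split the indices into $\{2,4\}$ and $n\ge6$. The first block has $H_{22}=5/6$, $H_{44}=9/20$ and $H_{24}=-\sqrt5/12$. Its eigenvalues and eigenvectors are

$$\Lambda_0=0.90898\ldots,\quad u=(1,-\zeta);\qquad \Lambda_1=0.3743\ldots,\quad v=(\zeta,1);\qquad \zeta=0.40598\ldots$$

The entries coupling the two blocks are all negative:

| | $n=6$ | $n=8$ | $n\ge10$ |
|---|---|---|---|
| $-H_{2n}$ | 0.02687 | 0.00878 | $<3.9/n^3$ |
| $-H_{4n}$ | 0.12019 | 0.01963 | $<7.1/n^3$ |

The last column holds because $n^3|H_{2n}|$ and $n^3|H_{4n}|$ decrease for $n\ge10$. Indeed, their logarithmic derivatives are at most $3/n-7/(2n+1)<0$.

The sum of $n^{-6}$ over even $n\ge10$ is below $1.6\times10^{-6}$. The coupling block therefore has norm below $0.13$, and the residual $w=Hu-\Lambda_0u$ has $|w|<0.023$.

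For the block $n\ge6$ we apply the Schur test with weights $(2n+1)^{-1/2}$, using $\sum_{j\ge1}(4j^2-1)^{-1}=1/2$. The weighted sum of row $n$ is at most

$$\frac{3(2n+1)}{2n(n+1)}+\frac{2(2n+1)}{(n+6)(n+8)},$$

where the second term is absent for $n=6$. The largest value occurs at $n=8$ and is below $0.51$.

*Estimate of the eigenvector.* On the orthogonal complement of $u$, the quadratic form of $H$ is bounded by the top eigenvalue of

$$\begin{pmatrix}0.375&0.13\\0.13&0.51\end{pmatrix},$$

which is below $0.59$. Since $\Lambda\ge\Lambda_0$, we may normalize $e=u+\eta$ with $\eta\perp u$. Projecting $He=\Lambda e$ on the complement of $u$, and on $u$, gives

$$|\eta|\le\frac{0.023}{\Lambda_0-0.59}<0.073,\qquad \Lambda=\Lambda_0+\frac{w\cdot\eta}{|u|^2}<0.9105 .$$

Let $\alpha v$ be the part of $\eta$ in the first block. Projecting on $v$ gives

$$|\alpha|\le\frac{0.13\times0.073}{(\Lambda_0-\Lambda_1)|v|}<0.017 .$$

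Hence $e_2>0.993$ and $|e_4|<0.423$. It follows that $|\gamma_4|<0.318$ and $\sum_{n\ge6}\gamma_n^2<0.046^2$, so

$$W<\tfrac23+\tfrac27(1.318)^2+\tfrac2{11}(0.364)^2+\tfrac8{15}(0.046)^2<1.189 .$$

Eqns. (12) and (14) now give $\kappa<1.5\times0.9105\times0.7524<1.028$. This completes the proof of (a) and (b).

## 5. Multiple scattering and data analysis in the range $x\ll1$

For independent nucleons at long coherence length, the Glauber series with cross section fluctuations [7] reads

$$R^A=\int dP(\sigma)\,R^A(\sigma),\qquad R^A(\sigma)=\frac2{A\sigma}\Big\langle\int d^2b\,\big[1-(1-\sigma T/2)^A\big]\Big\rangle . \tag{15}$$

The probability measure $P$ depends on $x$ and $Q^2$ but not on $A$. As usual we assume $\sigma T\le2$. Then, for every density profile,

$$L_A(\sigma\tau_+/2)\ \le\ R^A(\sigma)\ \le\ U(\sigma\tau_-/2), \tag{16}$$

where

$$L_A(\theta)=\int_0^1\Big(1-\frac{\xi\theta}{A-1}\Big)_+^{A-1}d\xi,\qquad U(\theta)=\min_{0\le y\le1}\Big[y+\frac43\sqrt{h(y)/\theta}\Big],$$

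$$h(y)=\int_y^1\frac{(\xi-y)^2}{2\xi}\,d\xi=\tfrac14-y+\tfrac34y^2-\tfrac12y^2\ln y .$$

*Left inequality.* $R^A(\sigma)$ is the mean of $L_A((A-1)\sigma T/2)$ over the ensemble and over $\mathbf b$, with weight $T\,d^2b$. With this weight $(A-1)T$ has mean $\tau$. Since $L_A$ is convex and decreasing, Jensen's inequality and (6) give the result.

*Right inequality.* The tangents to the concave function $1-(1-t)^A$ on $[0,1]$ give, for every $\xi\ge0$,

$$1-(1-t)^A\le A\xi t+\phi(\xi).$$

Here $\phi(\xi)=1-A\xi+(A-1)\xi^{A/(A-1)}$ for $\xi\le1$, and $\phi=0$ otherwise. We have $\phi(1)=\phi'(1)=0$ and $\phi''\le A/[(A-1)\xi]$, so $\int_y^1\phi\le Ah(y)/(A-1)$. Insert $t=\sigma T/2$ and $\xi=y+\lambda b^2$, and integrate over $\mathbf b$:

$$R^A(\sigma)\le y+\frac23\lambda d^2+\frac{2\pi h(y)}{(A-1)\sigma\lambda}.$$

Minimizing over $\lambda>0$ proves (16).

The band is narrow. For lead, eqn. (10) gives $0.70<R^A(\sigma)<0.73$ at $\sigma=10$ mb (take $y=0.3$). At $20$ mb it gives $0.51<R^A(\sigma)<0.56$ (take $y=0.05$).

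*Failure of a common $A$ dependence.* Let $P$ be any distribution supported in $\sigma\le40\ {\rm mb}=4\ {\rm fm}^2$, and put $\omega=\nu_{\rm He}/\nu_{\rm Pb}$. The function $R^{\rm Pb}(\sigma)$ is convex and equals 1 at $\sigma=0$. Using (16) at 40 mb with $y=0$ therefore gives the first inequality below. The second follows from $L_A(\theta)\ge1-\theta/2$. With $\sigma$ in fm$^2$,

$$1-R^{\rm Pb}(\sigma)\ge0.607\,\sigma/4,\qquad 1-R^{\rm He}(\sigma)\le0.365\,\omega^{2/3}\sigma/4 .$$

Integration over $P$ yields

$$\frac{1-R^{\rm He}}{1-R^{\rm Pb}}<0.61\,\omega^{2/3}. \tag{17}$$

Eqn. (1) requires the left side to equal $\omega$, which is possible only for $\omega<0.23$. At the level of double scattering, correlations do not change this conclusion. There eqn. (7) gives $\tau_{\rm Pb}>1.11\ {\rm fm}^{-2}$, and (17) holds for arbitrary states with $\nu_{\rm Pb}\le0.2\ {\rm fm}^{-3}$.

By (ii), the EMC slopes $E_A=-dr^A/dx$ obey $\nu_A\propto E_A+E_0$, where $E_0>0$ accounts for the deuteron. We take the slopes from ref. [10] and use gold for lead. They give $\omega>E_{\rm He}/E_{\rm Pb}=0.48\pm0.08$, twice the allowed value.

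*Comparison with data.* For gold $a_2=\nu_A/\nu_D=5.13$ [10], which fixes $E_0=0.10$. Eqn. (10) then gives $\nu_A=0.24\,(E_A+0.10)\ {\rm fm}^{-3}$. Guided by (16) and $J\approx1$, we use the estimate

$$R^A\approx L_A\big(\tfrac12\sigma\,(A-1)^{1/3}\nu_A^{2/3}\big), \tag{18}$$

with the single value $\sigma=10$ mb chosen to match lead. For the deuteron it gives $R^D=0.979$, while (7) allows $0.974$ to $1$.

The table compares $r^A$ with the NMC data at $x=0.0035$ [16] and the E665 data at $0.0032<x<0.0049$ [17]. It also shows eqn. (1), for which $1-r^A\propto E_A$, and the law of ref. [1] in the form $\ln r^A\propto\delta(A)$. All three are normalized at lead.

| | $E_A$ | $\tau_0$ (fm$^{-2}$) | Eqn. (18) | Eqn. (1) | Ref. [1] | NMC | E665 |
|---|---|---|---|---|---|---|---|
| He | 0.197(25) | 0.248 | 0.960 | 0.868 | 0.913 | 0.938(34) | – |
| C | 0.292(23) | 0.460 | 0.912 | 0.804 | 0.837 | 0.902(24) | 0.907(19) |
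| Ca | 0.350(47) | 0.769 | 0.847 | 0.765 | 0.775 | 0.819(28) | 0.850(18) |
| Pb | 0.409(40) | 1.456 | 0.725 | 0.725 | 0.725 | – | 0.730(20) |

Eqn. (18) agrees with every entry to about one standard deviation or better. Both older laws overestimate shadowing in carbon and calcium.

This comparison is an illustration and not a global fit. The E665 entries use radiative corrections comparable to those of the NMC and carry statistical errors only. The calorimeter analysis of E665 gives ratios higher by about $0.035$, with systematic errors of $0.025$ to $0.044$. In the next NMC bin, $x=0.0055$, the agreement is less close: $(1-r^{\rm C})/(1-r^{\rm Ca})=0.45\pm0.09$, against $0.58$ from (18) and $0.83\pm0.13$ from (1).

## 6. $x$ dependence of the distortions and antishadowing

We return to double scattering on independent nucleons, now at any coherence length. From (2),

$$\tau(q)=\frac1{2\pi}\int_q^\infty k\,\hat n(k)\,dk,\qquad 0\le\hat n=(A-1)\langle|\hat\rho|^2\rangle\le A-1 .$$

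Thus $\tau(q)$ is nonnegative and nonincreasing, and $\int_0^\infty\tau(q)\,dq=\pi\nu$. Shadowing measures the height of this curve and the EMC effect measures its area. With $q_0=[\nu/(A-1)]^{1/3}$, these properties give

$$J-\frac{q^2}{4\pi q_0^2}\ \le\ \frac{\tau(q)}{\tau_0}\ \le\ \min\Big(J,\frac{\pi q_0}{q}\Big). \tag{19}$$

In particular, $\tau(q)$ falls to half its height between $q=\sqrt{2\pi J}\,q_0$ and $q=2\pi q_0/J$. At fixed $x_P$ it is bounded by $\pi\nu/(mx_P)$ for all $A$. For $mx_P\ll q_0$ it follows $\tau_0$ and keeps growing with $A$.

Antishadowing requires two further assumptions. The first is that it returns the momentum removed by shadowing [18]. The second is the Regge form $F_2^{D(4)}\propto x_P^{-1-s}$ at fixed $x/x_P$, with $s=2\alpha_P(0)-2\approx0.2$, wherever $\tau(mx_P)$ is appreciable. This is reasonable only for heavier nuclei.

Integrating (3) over $x$, we then find that the antishadowing magnitude is proportional to

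$$\int_0^\infty q^{-s}\tau(q)\,dq=\frac{c_s}{1-s}\,(A-1)^{s/3}\nu^{1-s/3},\qquad \frac{2J(4\pi J)^{(1-s)/2}}{3-s}\le c_s\le\pi^{1-s}J^s . \tag{20}$$

The lower limit comes from integrating the positive part of the left side of (19). The upper limit is the value for a rectangle of height $\tau$ and area $\pi\nu$, which maximizes the integral because $q^{-s}$ decreases. For $s=0.2$ and $0.96\le J\le1.028$ we obtain $1.85<c_s<2.52$.

## 7. Conclusions

Assuming Gribov–Glauber scattering at small $x$ and the local density law in the EMC effect region, we have reached the following conclusions.

1) The double scattering magnitude is $J(A-1)^{1/3}\nu^{2/3}$, where $\nu$ is the EMC magnitude. For independent nucleons the sharp upper limit on $J$ lies between $1.023$ and $1.028$, and the standard densities of He, C, Ca and Pb have $J$ within 4% of unity. Arbitrary correlations raise the limit to at most $1.241$, and leave it unchanged as $A\to\infty$.

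2) For independent nucleons, the EMC magnitude and the rms radius bound shadowing from both sides to all orders of multiple scattering, eqn. (16).

3) A common $A$ dependence of shadowing and the EMC effect is incompatible with the measured EMC slopes, for every distribution of cross sections up to 40 mb. Saturation of the EMC effect does not imply saturation of shadowing.

4) In double scattering, and under the additional assumptions of section 6, the three magnitudes follow one law, $(A-1)^{s/3}\nu^{1-s/3}$. The exponent is $s=1$ for shadowing, $s\approx0.2$ for antishadowing and $s=0$ for the EMC effect. The universality proposed in ref. [1] survives approximately for the last two regions.
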